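\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\GG}{\mathcal{G}}

\title{A short proof of the characterization of sparse monotone graph classes with bounded domination-to-2-independence ratio}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Bonamy, Dvořák, Michel, and Mikšaník determined the monotone graph classes of bounded average degree in which
the domination number is at most linear in the 2-independence number. We give a short self-contained proof of their theorem,
with a better bound.
\end{abstract}

\section{Introduction}

This note concerns covering and packing by closed neighborhoods in finite simple non-null graphs.
The \emph{domination number} $\gamma(G)$ is the smallest number of closed neighborhoods that cover $V(G)$.
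A set of vertices is \emph{$2$-independent} if its elements are pairwise at distance at least three, that is, if their closed
neighborhoods are pairwise disjoint. The largest size of such a set is the \emph{$2$-independence number} $\alpha_2(G)$.

The inequality $\alpha_2(G)\le\gamma(G)$ always holds. A class $\GG$ has \emph{bounded domination-to-2-independence ratio}
if $\gamma(G)/\alpha_2(G)$ is bounded by a constant for $G\in\GG$. Examples include
\begin{itemize}
\item trees~\cite{MM} and graphs of bounded maximum degree~\cite{HLR},
\item proper minor-closed classes~\cite{BM} and, more generally, classes of bounded weak $2$-coloring number~\cite{Dvo13}, and
\item $2$-degenerate graphs and classes of bounded twin-width~\cite{BCGY}.
\end{itemize}
In contrast, the ratio is unbounded for $3$-degenerate graphs~\cite{Dvo13}.

Bonamy, Dvořák, Michel, and Mikšaník~\cite{BDMM} identified the obstruction for all classes that have bounded average degree and are
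\emph{monotone}, i.e., closed under taking subgraphs. A \emph{cascade} is a graph $H$ together with a partition of its vertices into
three (possibly empty) color classes $V_{\mathtt{v}}$, $V_{\mathtt{e}}$, and $V_{\mathtt{d}}$, such that
\begin{itemize}
\item each edge has exactly one end in $V_{\mathtt{e}}$, and
\item each vertex of $V_{\mathtt{e}}$ has degree three, with two neighbors in $V_{\mathtt{v}}$ and one in $V_{\mathtt{d}}$.
\end{itemize}
Its \emph{foundation} is the graph $F$ on $V_{\mathtt{v}}$ whose edges are the pairs with a common neighbor in $H$. Its \emph{slope} is
$$\frac{|V_{\mathtt{v}}|}{\max(\alpha(F),|V_{\mathtt{d}}|)},$$
where $\alpha$ denotes the independence number. The cascade \emph{appears} in every graph that has $H$ as a subgraph, and it is
\emph{contained} in $\GG$ when $H\in\GG$. For completeness, we include the argument from~\cite{BDMM} showing that cascades are obstructions.

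\begin{observation}[\cite{BDMM}]\label{obs-casc}
Every cascade $H$ of slope $s$ satisfies $\gamma(H)/\alpha_2(H)\ge s/4$.
\end{observation}
\begin{proof}
No vertex dominates more than two vertices of $V_{\mathtt{v}}$, so $\gamma(H)\ge |V_{\mathtt{v}}|/2$.
A $2$-independent set has at most $\alpha(F)$ vertices in $V_{\mathtt{v}}$. It has at most $|V_{\mathtt{d}}|$ other vertices, because
$V_{\mathtt{e}}\cup V_{\mathtt{d}}$ is covered by $|V_{\mathtt{d}}|$ closed neighborhoods.
Hence $\alpha_2(H)\le 2\max(\alpha(F),|V_{\mathtt{d}}|)$.
\end{proof}

Our aim is a simple proof of the following characterization.

\begin{theorem}[Bonamy, Dvořák, Michel, and Mikšaník~\cite{BDMM}]\label{thm-main}
Let $\GG$ be a monotone graph class with bounded average degree. Then $\GG$ has bounded domination-to-2-independence ratio
if and only if the slopes of the cascades contained in $\GG$ are bounded.
\end{theorem}

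We prove the hard implication in an explicit form. Recall that a graph has \emph{maximum average degree} at most $d$ if none of its subgraphs
has average degree greater than $d$.

\begin{theorem}\label{thm-bound}
Let $c$ and $d$ be positive integers and let $G$ be a graph of maximum average degree at most $d$.
If all cascades appearing in $G$ have slope less than $c$, then
$$\gamma(G)\le 2d^2(c+1)^4\cdot\alpha_2(G).$$
\end{theorem}

The only earlier proof that we are aware of is the original one, which gives a factor of order $d^{11}c^{12}\log^2 c$.
It starts from a theorem of Dvořák~\cite{Dvo19}, which provides a set of size proportional to $\gamma(G)$ that meets every closed neighborhood in a bounded
number of vertices. That theorem is proved using linear programming duality, a rounding procedure of Bansal and Umboh~\cite{BU}, and a hypergraph matching theorem of
Parekh and Pritchard~\cite{PP}. The vertices of color \texttt{d} then come from a separate construction, which removes a sequence of maximal packings
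from an orientation of $G$. A lemma on edge deletion handles the exceptional vertices left by this construction. The outcome is a relaxed
cascade, which is finally converted to a true one.

The new point of our proof is that one greedy choice provides all three color classes (Lemma~\ref{lemma-partition}).
We take a maximal set in which no vertex of $G$ has more than $(c+1)d$ neighbors. The vertices attaining this limit dominate everything outside of the set,
and the degree sum shows that there are few of them. This makes linear programming, orientations, the edge deletion lemma, and relaxed cascades unnecessary.

The remaining ingredients are Turán's theorem and a random choice of pairs of neighbors, each used once. Neither is new, and both also occur in~\cite{BDMM}.
We prove them in Section~\ref{sec-prelim}, so that the argument depends on no cited result. Theorems~\ref{thm-main} and~\ref{thm-bound} are proved in Section~\ref{sec-main}.

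\section{Preliminaries}\label{sec-prelim}

We use Turán's theorem in the following form, and recall its standard proof via the Caro--Wei bound (see~\cite{AS}).

\begin{lemma}\label{lemma-turan}
Every graph $Q$ satisfies $|V(Q)|^2\le \alpha(Q)\cdot\bigl(|V(Q)|+2|E(Q)|\bigr)$.
\end{lemma}
\begin{proof}
In a uniformly random ordering of $V(Q)$, the vertices that precede all their neighbors form an independent set of expected size
$\sum_v \frac{1}{1+\deg v}$. This sum is therefore at most $\alpha(Q)$. By the Cauchy--Schwarz inequality, its product with
$\sum_v(1+\deg v)=|V(Q)|+2|E(Q)|$ is at least $|V(Q)|^2$.
\end{proof}

For a vertex $w$ and a set $A$ of vertices of a graph $G$, let
$$p_w(A)=\binom{|N(w)\cap A|}{2}$$
be the number of pairs of neighbors of $w$ in $A$. The next argument is essentially that of Dvořák, Ossona de Mendez, and Wu~\cite[Section~3]{DOW}.
The same random graph is used in~\cite[Lemma~10]{BDMM}.

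\begin{lemma}\label{lemma-pairs}
Let $m\ge 2$ be an integer, and let $S$ and $W$ be disjoint sets of vertices of a graph $G$ such that $S\neq\emptyset$ and each vertex of $W$ has at most $m$ neighbors in $S$.
Then there is a graph $F$ with vertex set $S$ such that
\begin{itemize}
\item[(a)] the edges $uv$ of $F$ can be assigned pairwise distinct vertices $w_{uv}\in W$, with $w_{uv}$ adjacent in $G$ to both $u$ and $v$, and
\item[(b)] every independent set $A$ of $F$ satisfies $\sum_{w\in W}p_w(A)\le\binom{m}{2}|S|$.
\end{itemize}
\end{lemma}
\begin{proof}
Let each $w\in W$ with $p_w(S)>0$ pick a pair of its neighbors in $S$, uniformly and independently. Let the picked pairs be the edges of $F$.
Then (a) holds, as we can assign to each edge one of the vertices that picked it.
Since $p_w(S)\le\binom{m}{2}$, a fixed set $A\subseteq S$ that violates the inequality in (b) is independent in $F$ with probability
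$$\prod_{w\in W:\,p_w(S)>0}\Bigl(1-\frac{p_w(A)}{p_w(S)}\Bigr)\le\exp\Bigl(-\sum_{w\in W}\frac{p_w(A)}{\binom{m}{2}}\Bigr)<e^{-|S|}.$$
There are only $2^{|S|}$ subsets of $S$, so (b) holds with positive probability.
\end{proof}

\section{Graphs without cascades of large slope}\label{sec-main}

The parts $S$, $W$, and $D$ of the following partition will supply the vertices of colors \texttt{v}, \texttt{e}, and \texttt{d}, respectively.
This is the only step that uses sparsity.

\begin{lemma}\label{lemma-partition}
Let $c$ and $d$ be positive integers and let $m=(c+1)d$. The vertices of any graph $G$ of maximum average degree at most $d$ can be partitioned into
(possibly empty) sets $S$, $W$, and $D$ so that
\begin{itemize}
\item[(i)] every vertex of $G$ has at most $m$ neighbors in $S$,
\item[(ii)] every vertex of $W$ has a neighbor in $D$, and
\item[(iii)] $|S|\ge c|D|$.
\end{itemize}
\end{lemma}
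\begin{proof}
Let $B\subseteq V(G)$ be an inclusionwise-maximal set such that every vertex of $G$ has at most $m$ neighbors in $B$.\footnote{Sets with this property are
known as \emph{total limited packings}~\cite{HMSV}. Obtaining a cover from a maximal packing is a classical idea, familiar from matchings and vertex covers.
It is applied to out-neighborhoods in~\cite[Lemma~15]{BDMM}.}
Let $D$ be the set of vertices of $G$ with exactly $m$ neighbors in $B$, and put $S=B\setminus D$ and $W=V(G)\setminus(B\cup D)$.
Then (i) is immediate. A vertex of $W$ cannot be added to $B$, so one of its neighbors already has $m$ neighbors in $B$. This gives (ii).
Finally, the sum of the degrees in $G[B\cup D]$ is at least $m|D|=d(c+1)|D|$ and at most $d|B\cup D|=d(|S|+|D|)$, which gives (iii).
\end{proof}

We now build a cascade on this partition. Since its slope is small, its foundation has a large independent set.
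Only linearly many pairs of vertices of this set are at distance at most two in $G$, and so it has a large $2$-independent subset.

\begin{proof}[Proof of Theorem~\ref{thm-bound}]
Let $m=(c+1)d$, let $S$, $W$, and $D$ be given by Lemma~\ref{lemma-partition}, and let $n=|S|+|D|$.
By (ii), the set $S\cup D$ dominates $G$, so $\gamma(G)\le n$. In particular $n\ge 1$, and $S\neq\emptyset$ by (iii).
Let $F$ be the graph given by Lemma~\ref{lemma-pairs}, and let $A$ be a largest independent set of $F$.

Consider the subgraph of $G$ consisting of $S$, $D$, and the vertices $w_{uv}$ for $uv\in E(F)$, in which we keep only the edges from each $w_{uv}$ to $u$, to $v$,
and to one of its neighbors in $D$. This is a cascade with $V_{\mathtt{v}}=S$, $V_{\mathtt{d}}=D$, and foundation $F$.
Its slope is less than $c$, so $\max(|A|,|D|)>|S|/c$. By (iii), it follows that
\begin{equation}\label{eq-large}
|A|>\frac{|S|}{c}\ge\frac{n}{c+1}.
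\end{equation}

Let $Q$ be the graph on $A$ whose edges are the pairs at distance at most two in $G$. Then $\alpha(Q)\le\alpha_2(G)$.
Among these pairs,
\begin{itemize}
\item at most $mn/2$ are adjacent in $G$, by (i),
\item at most $\binom{m}{2}n$ have a common neighbor in $S\cup D$, again by (i), and
\item at most $\binom{m}{2}n$ have a common neighbor in $W$, by (b).
\end{itemize}
Hence $|A|+2|E(Q)|\le \bigl(1+m+2m(m-1)\bigr)n\le 2m^2n$. Now (\ref{eq-large}) and Lemma~\ref{lemma-turan} give
$$\frac{n^2}{(c+1)^2}\le |A|^2\le 2m^2n\cdot\alpha_2(G).$$
Therefore, $\gamma(G)\le n\le 2m^2(c+1)^2\alpha_2(G)=2d^2(c+1)^4\alpha_2(G)$.
\end{proof}

It remains to pass from graphs to classes.

\begin{proof}[Proof of Theorem~\ref{thm-main}]
If $\gamma(G)/\alpha_2(G)\le r$ for all $G\in\GG$, then by Observation~\ref{obs-casc}, the cascades contained in $\GG$ have slope at most $4r$.

Conversely, choose positive integers $c$ and $d$ such that the cascades contained in $\GG$ have slope less than $c$ and the graphs in $\GG$ have
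average degree at most $d$. Let $G\in\GG$. All subgraphs of $G$ belong to $\GG$, so $G$ satisfies the assumptions of Theorem~\ref{thm-bound}.
Thus $\gamma(G)/\alpha_2(G)\le 2d^2(c+1)^4$.
\end{proof}

\end{document}
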